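# Gradient corrections to the Gross-Pitaevskii equation: An exact criterion for a truncated free energy to define a dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross-Pitaevskii (GP) equation with density-gradient corrections of any order, in any dimension. The known correspondence between these corrections and the free energy is an identity between formal expressions. We determine when it gives an actual time evolution. Each truncation has an explicit critical density. Below it the initial value problem is well posed for nodeless condensates, and above it the problem is ill posed at the uniform state. An admissible truncation of order $l$ reproduces the non-local dynamics with the sharp error $\varepsilon^{l+2}$, where $\varepsilon$ is the interaction range. For a repulsive potential, the admissible orders are exactly $l=2$ and the multiples of 4. From fourth order on, there are smooth vortex data with no smooth symmetric evolution for any positive time.

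## I. Introduction

A cold, dilute Bose-Einstein condensate is described by the GP equation [1]. In units $\hbar=m=1$, with pair potential $V$, it reads

$$i\psi_t=-\tfrac12\Delta\psi+\psi\,V*(|\psi|^2-n).\tag{1}$$

Here $n>0$ is a reference density, whose subtraction only changes a global phase. The Fermi pseudopotential $V=g\delta$ gives the local GP equation. A finite effective range adds a multiple of $\psi\Delta|\psi|^2$ [2–4], and further expansion adds higher derivatives. Every such truncation has the form

$$i\psi_t=-\tfrac12\Delta\psi+\psi\,P(|\psi|^2-n),\tag{2}$$

where $P$ is a differential operator with real constant coefficients. With $\rho=|\psi|^2$, the truncated free energy is

$$E=\tfrac12\int|\nabla\psi|^2+\tfrac12\int(\rho-n)P(\rho-n).\tag{3}$$

Pendse [5] showed, for $\psi$ depending on one coordinate, that the energy density $\frac12\rho\,\partial_x^l\rho$ produces the term $\psi\,\partial_x^l\rho$ for even $l$ and nothing for odd $l$. Heinonen, Burns and Dunkel [6] wrote down the isotropic expansion to all orders and noted the sign needed for short-wavelength stability. They used the truncations of order 4 and 8 to model supersolids and quasicrystals. These works identify the equation. They do not prove that it has solutions, or that its solutions are close to those of Eq. (1).

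When $P$ has order two, Eq. (2) is a quasilinear Schrödinger equation, or an Euler-Korteweg system in hydrodynamic variables. Its local theory is well developed [7–10], and its one-dimensional travelling waves have been classified [11]. At higher order the nonlinearity carries more derivatives than the kinetic term, and these theories do not apply. We know of no earlier well-posedness theorem for smooth data in that case.

In this paper we read off well-posedness from the second variation of the free energy, together with one condition on the odd terms. The operator $P$ need not be isotropic or elliptic. We then find the accuracy of each admissible truncation, and show that zeros of $\psi$ cannot be allowed in general.

## II. Proof of correspondence

Space is $\mathbb R^d$ or the periodic box $\mathbb T^d$. We write $\|\cdot\|_s$ for the $H^s$ norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $H^\infty=\bigcap_sH^s$. A solution is *smooth* if $\psi-\sqrt n\in C([0,T];H^\infty)$. A state is *nodeless* if

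$$\psi=\sqrt{n+r}\,e^{i\theta},\qquad r,\theta\in H^\infty\text{ real},\qquad\inf(n+r)>0.$$

Nodeless states form an open set, on which $(r,\theta)$ are local coordinates.

Write the Fourier symbol of $P$ as $p(k)=p_e(k)+ip_o(k)$, with $p_e$ real and even and $p_o$ real and odd. Correspondingly $P=P_e+P_o$. Only $P_e$ contributes to Eq. (3). The second variation of $E$ in the density, at a uniform density $\nu$, has symbol $|k|^2/(4\nu)+p_e(k)$.

If there is a constant $C$ such that

$$|k|^2p_o(k)^2\le C\big(1+|k|^2+|p_e(k)|\big)\quad\text{for all }k\in\mathbb R^d,\tag{4}$$

we define the critical density by

$$n_c=\sup\Big\{\nu>0:\ \frac{|k|^2}{4\nu}+p_e(k)\text{ is bounded below on }\mathbb R^d\Big\}.$$

If this set is empty, or if (4) fails, we put $n_c=0$.

**Theorem 1.**

(i) *Let $\psi_0$ be nodeless with $\sup|\psi_0|^2<n_c$. There are $T>0$ and a neighbourhood of $\psi_0$ in $\sqrt n+H^\infty$ in which every datum has exactly one smooth solution of Eq. (2) on $[0,T]$. The solution depends continuously on the datum.*

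(ii) *Let $n>n_c$, on $\mathbb R^d$. There are an index $s$ and data $\psi_0^j$, with $\psi_0^j-\sqrt n\to0$ in $H^\infty$, with the following property. For any $T,K>0$ and all large $j$, no smooth solution on $[0,T]$ with datum $\psi_0^j$ satisfies $\sup_t\|\psi-\sqrt n\|_s\le K$. The same holds on $\mathbb T^d$ if $d=1$ or $P$ is isotropic.*

### A. Existence below the critical density

We estimate time derivatives first and recover space derivatives from the equation, a device used by Kato [12] and by Dafermos and Hrusa [13]. It works here at every order because $P$ enters the energy only through a fixed quadratic form in the canonical variable $r$. No commutator with $P$ ever occurs.

Choose $0<\rho_1<\inf|\psi_0|^2$ and $\sup|\psi_0|^2<\rho_2<n_c$. Put $\langle k\rangle^2=1+|k|^2$ and $p_e^+=\max(p_e,0)$. There are constants $\kappa,M>0$ with

$$4\kappa\rho_2<1,\quad p_e\ge-\kappa|k|^2-M,\quad\langle k\rangle^2p_o^2\le M(\langle k\rangle^2+p_e^+),\quad|p|\le M\langle k\rangle^M.\tag{5}$$

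This subsection uses only (5), so $p$ need not be a polynomial. All constants depend on $p$ only through $\kappa$ and $M$.

Let $U=(r,\theta)$, $J(a,b)=(-b,a)$ and $\mathcal P(a,b)=(Pa,0)$. Equation (2) becomes

$$JU_t=\mathcal N(U)+\mathcal PU,\qquad\mathcal N(U)=\frac{\delta}{\delta U}\int\Big(\frac{\rho|\nabla\theta|^2}{2}+\frac{|\nabla\rho|^2}{8\rho}\Big).\tag{6}$$

The linearization $L_U=\mathcal N'(U)$ is symmetric. For $W=(a,b)$,

$$\langle L_UW,W\rangle=\int\Big(\rho|\nabla b|^2+2a\nabla\theta\cdot\nabla b+\frac1{4\rho}\Big|\nabla a-\frac{a\nabla\rho}{\rho}\Big|^2\Big).$$

Suppose that $\rho_1\le\rho\le\rho_2$ and that $\nabla U$, $U_t$ and $\nabla U_t$ are bounded. Let $L$ be $L_U$, or an average of such operators. Then $L$ and $L_t$ are bounded from $H^1$ to $H^{-1}$. Set $[a]^2=\int p_e^+|\hat a|^2$. Since $\kappa<1/(4\rho_2)$, Young's inequality gives

$$\langle LW,W\rangle+\langle Pa,a\rangle\ge c\big(\|\nabla W\|^2+[a]^2\big)-C\|a\|^2,\qquad c>0.\tag{7}$$

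Let $\Pi_\Lambda$ be the Fourier projection onto $|k|\le\Lambda$. Below, $\Pi$ is either the identity or some $\Pi_\Lambda$, and the constants do not depend on this choice.

**Lemma 1.** *If $W=\Pi W$ is a smooth solution of*

$$JW_t=\Pi(LW+G)+\mathcal PW,\tag{8}$$

*then*

$$\|W(t)\|_1^2\le Ce^{Ct}\Big(\|W(0)\|_1^2+[a(0)]^2+\|G(0)\|_{-1}^2+\int_0^t\|G_t\|_{-1}^2\Big).$$

*Proof.* By (7), for a large constant $A$ the quantity

$$\mathcal E=\langle LW,W\rangle+\langle Pa,a\rangle+2\langle G,W\rangle+A\big(\|a\|^2+\|\Pi_1b\|^2+\|G\|_{-1}^2\big)$$

is comparable to $\|W\|_1^2+[a]^2+\|G\|_{-1}^2$. Pair Eq. (8) with $W_t$ and use $\langle JW_t,W_t\rangle=0$. The first three terms of $\mathcal E$ then have time derivative

$$\langle L_tW,W\rangle+2\langle G_t,W\rangle-2\langle P_oa,a_t\rangle.$$

The equation for $a_t$ does not contain $P$, and $\Pi_1P$ is bounded. Hence $\|a_t\|_{-1}+\|\Pi_1b_t\|\le C\mathcal E^{1/2}$. By (5), also $\|P_oa\|_1\le C\mathcal E^{1/2}$. Therefore $\mathcal E'\le C\mathcal E+\|G_t\|_{-1}^2$, and Gronwall's inequality applies. ∎

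Give the derivative $D=\partial_t^j\partial_x^\beta$ the weight $2j+|\beta|$. Let $Y_m(t)$ be the sum of $\|DU(t)\|$ over all $D$ of weight at most $m$.

**Lemma 2.** *Let $U=\Pi U$ be a smooth solution of $JU_t=\Pi\mathcal N(U)+\mathcal PU$ on $[0,T]$, with $\rho_1\le\rho\le\rho_2$ and $Y_{2d+5}\le K$. Then each $Y_m$ is bounded on $[0,T]$ in terms of $m$, $K$, an upper bound for $T$, and a Sobolev norm of $U(0)$.*

*Proof.* The equation and the last bound in (5) control every derivative of $U$ at $t=0$ by a Sobolev norm of $U(0)$. By induction, it suffices to bound $Y_{2q+1}$ when $q\ge d+3$ and $Y_{2q-1}$ is bounded. Constants below may depend on that bound.

Put $\mathbf U=(r,\nabla U)$. Then $\mathcal N(U)=F_0(\mathbf U)+\nabla\cdot F(\mathbf U)$ with smooth $F_0$ and $F$. For $D$ of weight $2q$, define

$$G_D=D\mathcal N(U)-L_UDU.$$

This is a sum of products $f(\mathbf U)\,D_1\mathbf U\cdots D_\ell\mathbf U$ and of first space derivatives of such products. Here $\ell\ge2$, each $D_i$ has positive weight, and $D_1\cdots D_\ell=D$.

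The heaviest $D_i$ has weight at most $2q-1$, and the others at most $q$. For $\partial_tG_D$ with $D=\partial_t^q$, these limits become $2q$ and $q+1$. Estimate the heaviest factor in $L^2$ and the others in $L^\infty$. Since $H^d\subset L^\infty$ and $q+2+d\le2q-1$, we get

$$\|G_D\|_{-1}\le CY_{2q},\qquad\|\partial_tG_{\partial_t^q}\|_{-1}\le CY_{2q+1}.\tag{9}$$

The function $W=DU$ solves Eq. (8) with $L=L_U$ and $G=G_D$. Pairing that equation with $W$ and using (7) gives

$$\|W\|_1\le C\big(\|W_t\|_{-1}+\|G_D\|_{-1}+\|W\|\big).$$

Thus, for $j<q$,

$$\|\partial_t^jU\|_{2(q-j)+1}\le C\big(\|\partial_t^{j+1}U\|_{2(q-j)-1}+Y_{2q}\big).$$

Apply this for $j=q-1,\dots,0$, and use the interpolation inequality $Y_{2q}\le\|\partial_t^qU\|+C(Y_{2q-1}Y_{2q+1})^{1/2}$. The result is

$$Y_{2q+1}\le C\big(1+\|\partial_t^qU\|_1\big).$$

Lemma 1 for $W=\partial_t^qU$, together with (9), now yields $Y_{2q+1}^2\le C(1+\int_0^tY_{2q+1}^2)$. Gronwall's inequality completes the induction. ∎

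*Proof of Theorem 1(i).* With $\Pi=\Pi_\Lambda$, the equation in Lemma 2 is an ordinary differential equation in $\Pi_\Lambda L^2$. For large $\Lambda$, let $U^\Lambda$ be its solution with datum $\Pi_\Lambda U_0$. Choose $K$, independent of $\Lambda$, with $Y_{2d+5}(0)\le K-1$. As long as $t\le1$ and the hypotheses of Lemma 2 hold,

$$|\partial_tY_{2d+5}|+\|\rho_t\|_{L^\infty}\le CY_{2d+7}\le C'.$$

The hypotheses therefore persist up to some $T>0$. This time is independent of $\Lambda$ and of the datum in a small neighbourhood of $U_0$. On $[0,T]$ all derivatives of $U^\Lambda$ are bounded in $L^2$, uniformly in $\Lambda$.

Suppose $U^1$ and $U^2$ solve Eq. (6) with added forces $G^1$ and $G^2$. Their difference $W$ solves Eq. (8) with

$$\Pi=1,\qquad L=\int_0^1L_{U^2+\sigma W}\,d\sigma,\qquad G=G^1-G^2.\tag{10}$$

For $U^\Lambda$ the force is $(\Pi_\Lambda-1)\mathcal N(U^\Lambda)$. It is $O(1/\Lambda)$ in $H^{-1}$, and so is its time derivative. By Lemma 1, $U^\Lambda$ is Cauchy in $C([0,T];H^1)$. By interpolation it converges in every $C([0,T];H^s)$, and the limit solves Eq. (6).

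The same comparison with $G=0$, followed by interpolation, gives continuous dependence. It also gives uniqueness. Indeed, a smooth solution that agrees with ours at some time stays nodeless, with density in $[\rho_1,\rho_2]$, for a while afterwards, and so continues to agree. ∎

### B. Failure above the critical density

*Proof of Theorem 1(ii).* Let $P$ have order $l$, and put $w=\psi-\sqrt n=a+ib$. Then

$$a_t=-\tfrac12\Delta b+\operatorname{Im}\mathcal Q,\qquad b_t=\tfrac12\Delta a-2nPa-\operatorname{Re}\mathcal Q,$$

where $\mathcal Q=\sqrt n\,P|w|^2+wP(2\sqrt n\,a+|w|^2)$. The Bogoliubov exponents $\pm\lambda(k)$ are given by

$$\lambda^2=-|k|^2\big(\tfrac14|k|^2+np(k)\big),\qquad\lambda=\gamma+i\omega,\quad\gamma\ge0.$$

We first show that $\gamma$ is unbounded. Real and imaginary parts give

$$\omega^2-\gamma^2=|k|^2\big(\tfrac14|k|^2+np_e\big),\qquad2\gamma\omega=-n|k|^2p_o.$$

Suppose $\gamma\le\Gamma$. Then $\frac14|k|^2+np_e\ge-\Gamma^2$ for $|k|\ge1$, and

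$$n^2|k|^4p_o^2\le4\Gamma^2\big(\Gamma^2+\tfrac14|k|^4+n|k|^2|p_e|\big).$$

So (4) holds and $n\le n_c$, contrary to assumption.

The function $\Lambda\mapsto\max_{|k|=\Lambda}\gamma(k)$ is continuous and semialgebraic. Being unbounded, it grows like a positive power of $\Lambda$ [14, Appendix A.2]. Hence there are $c>0$ and $|k_j|\to\infty$ with $\gamma(k_j)>|k_j|^{2c}$. If $d=1$ or $P$ is isotropic, $\gamma$ depends only on $|k|$, and the $k_j$ may be taken in the Fourier lattice of $\mathbb T^d$.

To pass to the nonlinear equation we use logarithmic convexity, in the manner of Agmon and Nirenberg [15]. Define

$$Z=\big(\tfrac12|k|^2\hat b+\lambda\hat a,\ \ \tfrac12|k|^2\hat b-\lambda\hat a,\ \ \hat a,\ \ \mathbf 1_{|k|\le1}\hat b\big).$$

Put $\sigma=l+d+2$ and $s=2(\sigma+l)$. Then $C^{-1}\|w\|\le\|Z\|\le C\|w\|_\sigma$. If $\|w\|_s\le K$ on $[0,T]$, interpolation gives

$$\|\mathcal Q\|_\sigma\le C_K\|w\|_{\sigma+l}^2\le C_KK\|w\|.$$

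Consequently, with a new constant $C_K$,

$$Z_t=\operatorname{diag}(\lambda,-\lambda,0,0)Z+F,\qquad\|F\|\le C_K\|Z\|.$$

Let $S=\operatorname{diag}(\gamma,-\gamma,0,0)$ and $\mu=\langle SZ,Z\rangle/\|Z\|^2$. While $Z\ne0$, differentiation gives $(\log\|Z\|)'\ge\mu-C_K$ and

$$\mu'\|Z\|^2=2\|(S-\mu)Z\|^2+2\operatorname{Re}\langle F,(S-\mu)Z\rangle\ge-\tfrac12\|F\|^2.$$

If $Z(0)\neq0$, it follows that $Z$ never vanishes and that

$$\|Z(T)\|\ge\|Z(0)\|\exp\big(\mu(0)T-C_KT-\tfrac14C_K^2T^2\big).\tag{11}$$

Take a real $a_j$ with $\|a_j\|=e^{-|k_j|^c}$, whose Fourier support lies within distance 1 of $\pm k_j$ and inside $\{\gamma>|k_j|^{2c}\}$. Put $\hat b_j=2\lambda\hat a_j/|k|^2$. Then $b_j$ is real, because $\lambda(-k)=\overline{\lambda(k)}$ where $\gamma>0$.

The data $w_j=a_j+ib_j$ tend to zero in $H^\infty$. For large $j$ they have $Z(0)=(2\lambda\hat a_j,0,\hat a_j,0)$, so $\mu(0)\ge\frac12|k_j|^{2c}$. The right side of (11) then tends to infinity, which contradicts $\|Z(T)\|\le CK$. ∎

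### C. Accuracy of the truncation

Let $N\ge1$, and let $V$ be real and even with $\int(1+|x|^{2N+2})|V|<\infty$. The potential $\varepsilon^{-d}V(x/\varepsilon)$ of range $\varepsilon$ has symbol $\hat V(\varepsilon k)$, where $\hat V(k)=\int e^{-ik\cdot x}V\,dx$. Its truncation at order $l=2N$ has symbol $\tau_N(\varepsilon k)$, where

$$\tau_N(k)=\sum_{j=0}^N\frac{(-1)^j}{(2j)!}\int(k\cdot x)^{2j}V(x)\,dx.\tag{12}$$

Call the truncation *admissible* if $\tau_N(k)\ge-C(1+|k|^2)$ for some $C$. A truncation that is not admissible has $n_c=0$ for every $\varepsilon>0$, so Theorem 1(ii) applies at every density.

**Theorem 2.** *Let the truncation be admissible. Let $\psi^0$ be a smooth nodeless solution of the local GP equation, with $g=\hat V(0)$, on any finite interval $[0,T]$. For small $\varepsilon$, the non-local and truncated equations have smooth solutions $\psi^\varepsilon$ and $\psi_N^\varepsilon$ on $[0,T]$ with datum $\psi^0(0)$. For every $s\ge0$,*

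$$\sup_{0\le t\le T}\|\psi^\varepsilon-\psi_N^\varepsilon\|_s\le C_s\,\varepsilon^{2N+2}.$$

*The exponent is sharp whenever $(\tau_{N+1}-\tau_N)(-i\nabla)\,|\psi^0(0)|^2\not\equiv0$.*

*Proof.* Let $U^0=(r^0,\theta^0)$ correspond to $\psi^0$. Choose $0<\rho_1<\inf|\psi^0|^2$, $\rho_2>\sup|\psi^0|^2$ and $K=1+\sup_tY_{2d+5}(U^0)$. Let $p_\varepsilon$ be either of the two symbols. Then

$$p_\varepsilon\ge-C-C\varepsilon^2|k|^2,\qquad|p_\varepsilon-g|\le C\varepsilon^2\langle k\rangle^{2N+2}.$$

So (5) holds uniformly for small $\varepsilon$, and Sec. II A gives a local solution $U^\varepsilon$. It satisfies the hypotheses of Lemma 2 strictly at $t=0$.

As long as these hypotheses hold and $t\le T$, all derivatives of $U^\varepsilon$ are uniformly bounded in $L^2$. The function $U^0$ solves the same equation with the added force $((g-P_\varepsilon)r^0,0)$. By (10) and Lemma 1, $\|U^\varepsilon-U^0\|_1\le C\varepsilon^2$.

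Interpolation gives convergence in every $H^s$, and the equations then give convergence of the time derivatives. For small $\varepsilon$, the hypotheses of Lemma 2 therefore hold with a fixed margin. The solution continues up to $T$.

For the rate, put $\mathcal F(\psi)=\psi\,\hat V(-i\varepsilon\nabla)(|\psi|^2-n)$. The difference $w=\psi^\varepsilon-\psi_N^\varepsilon$ satisfies

$$iw_t+\tfrac12\Delta w=\mathcal F(\psi^\varepsilon)-\mathcal F(\psi_N^\varepsilon)+\psi_N^\varepsilon\,(\hat V-\tau_N)(-i\varepsilon\nabla)\big(|\psi_N^\varepsilon|^2-n\big).\tag{13}$$

For $s>d/2$, the map $\mathcal F$ is Lipschitz on bounded subsets of $\sqrt n+H^s$, uniformly in $\varepsilon$. The last term is $O(\varepsilon^{2N+2})$ in $H^s$, because $|\hat V-\tau_N|\le C|k|^{2N+2}$. Gronwall's inequality gives the bound.

Suppose that $\sup_t\|w\|=o(\varepsilon^{2N+2})$ along a sequence. By interpolation the same holds in every $H^s$. Divide Eq. (13) by $\varepsilon^{2N+2}$, integrate in time and pass to the limit. Taylor's theorem and dominated convergence give

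$$\int_0^t\psi^0\,(\tau_{N+1}-\tau_N)(-i\nabla)|\psi^0|^2\,dt'=0\quad\text{for all }t\le T.$$

The integrand thus vanishes at $t'=0$. Since $\psi^0$ has no zeros, this proves sharpness. ∎

### D. Vortices and nodes

Let $d=1$ or $2$, and put $z=x_1$ or $z=x_1+ix_2$ respectively. Call $\psi$ *symmetric* if $\psi=z\,\phi(|x|)$ with $\phi$ smooth and even. This is the form of a black soliton for $d=1$ and of a singly charged vortex for $d=2$. Consider

$$P=\sum_{j=0}^N\alpha_j(-\Delta)^j,\qquad N\ge2,\quad\alpha_N>0,$$

for which $n_c=\infty$.

**Theorem 3.** *Let $\phi_*$ be smooth, real and even, with $\phi_*(0)\ne0$. There are real even $\phi_0$, with $\phi_0-\phi_*$ supported in $[-1,1]$ and arbitrarily small in $C^\infty$, with the following property. For no $\delta>0$ does Eq. (2) have a symmetric $C^\infty$ solution on $[0,\delta]\times\{|x|\le\delta\}$ with datum $z\phi_0(|x|)$.*

The mechanism is degenerate dispersion, which Jeong and Oh [16] used to prove ill-posedness for other equations. In place of their wave packets we use a monotonicity estimate at the zero, modelled on the radial point estimates of Melrose [17].

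*Proof.* Put $R_0=\phi_*(0)^2$, and regard $\phi(t,y)$ as an even function of $y$. We claim that there is $m_0=m_0(P,d,R_0)$ with the following property. If a solution as in the theorem has a real datum with $\phi(0,0)^2=R_0$, and $|\partial_y^i\phi|\le K$ for $i\le m_0$, then

$$|\partial_y^j\rho(0,0)|\le C(j,K,\delta)\quad\text{for every }j.\tag{14}$$

The claim implies the theorem. The Taylor coefficients of $y^2\phi_0^2$ depend triangularly on those of $\phi_0$ of positive order, with diagonal entries $2\phi_0(0)\neq0$. By Borel's lemma, an arbitrarily small even change of $\phi_*$ that fixes $\phi_*(0)$ can therefore achieve

$$|\partial_y^j(y^2\phi_0^2)(0)|>C(j,j,1/j)\quad\text{for all large even }j.$$

Any smooth solution meets the hypotheses of the claim with $K=j$ and $\delta=1/j$ once $j$ is large. This contradicts (14). It remains to prove the claim.

*Step 1: the equations.* Since the datum is real, $\phi(-t)=\overline{\phi(t)}$ extends the solution to $|t|\le\delta$. Primes denote $\partial_y$. Near the origin write

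$$\phi=\sqrt R\,e^{i\theta},\quad\rho=y^2R,\quad b=yR,\quad B=b'+(d-1)R,\quad u=\theta',\quad v=yu.$$

The equation bounds $R_t$ in terms of $K$. After decreasing $\delta$ by an amount determined by $K$, we have $R,b'\ge R_0/2$ for $|t|,|y|\le\delta$. Since $\Delta(z\phi)=z\,(\phi''+(d+1)\phi'/y)$, Eq. (2) gives

$$\rho_t=-bv'-Bv,\qquad v_t=u^2-uv'-y(P\rho)'+yQ',\tag{15}$$

$$Q=\frac{R''+(d+1)R'/y}{4R}-\frac{R'^2}{8R^2}.$$

A *word of length $\ell$* is a function obtained from $\rho$ by $\ell$ operations, each of which is either $\partial_y$ or division by $y$ of a function vanishing at $0$. For example, $b$ has length 1 and $R$ has length 2.

If $F(0)=0$, then $\partial^i(F/y)=\int_0^1\sigma^iF^{(i+1)}(\sigma y)\,d\sigma$. Let $\zeta\ge0$ be even and nonincreasing in $|y|$. Minkowski's inequality then shows that a word $\mathsf w$ of length $\ell$ satisfies

$$\|\zeta\,\partial^i\mathsf w\|\le2^\ell\|\zeta\,\rho^{(i+\ell)}\|.\tag{16}$$

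The same bound holds in the supremum norm on symmetric intervals.

On even functions $\Delta=\partial^2+(d-1)y^{-1}\partial$. The identity $y\,\partial^i(F/y)=\partial^iF-i\,\partial^{i-1}(F/y)$ shows that $y(\Delta^N\rho)'-y\rho^{(2N+1)}$ is a linear combination of words of length $2N$. Using $yR''=b''-2R'$ and $yR'''=b'''-3R''$, we also find

$$yQ'=\frac{b'''+(d-2)R''-(d+1)R'/y}{4R}+\tilde F(y,R,R',b''),$$

with $\tilde F$ smooth. The numerator consists of words of length 4, and the words in $\tilde F$ have length at most 3. Since $N\ge2$, we conclude that

$$v_t=-(-1)^N\alpha_N\,y\rho^{(2N+1)}+h+f.\tag{17}$$

Here $h$ is a sum of words of length $2N$, with coefficients that are constants or constant multiples of $1/R$. The term $f$ is a smooth function of $y$, $u$, $v'$ and words of length at most $2N-1$.

*Step 2: monotonicity.* Take a smooth even cutoff $\eta$ that is nonincreasing in $|y|$, equals 1 for $|y|\le\delta/2$, and is supported in $|y|<\delta$. Put $\zeta=\eta^{N+1}$ and $\chi=\zeta^2$. Then $y\chi'\le0$, and $|\chi^{(i)}|\le C\zeta$ for $i\le N+1$. For $m\ge N+2$, define

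$$X_m(\delta)=1+\|\rho\|_{H^{m+N}(-\delta,\delta)}+\|v\|_{H^m(-\delta,\delta)},$$

$$X=X_{m-1}(\delta),\qquad S_\rho=\|\zeta\rho^{(m+N)}\|,\qquad S_v=\|\zeta v^{(m)}\|.$$

Constants $C$ may depend on $m$, $K$ and $\delta$. On $(-\delta,\delta)$ we use the Moser inequalities [18, Ch. 13], valid for smooth $\mathcal G$:

$$\|F^{(i)}G^{(j)}\|\le C\big(\|F\|_{L^\infty}\|G\|_{i+j}+\|G\|_{L^\infty}\|F\|_{i+j}\big),\qquad\|\mathcal G(F)\|_i\le C(\|F\|_{L^\infty})(1+\|F\|_i).$$

Together with (16), they give

$$\|\zeta\,\partial^{m-N}(h+f)\|\le C_0S_\rho+CX.\tag{18}$$

The constant $C_0$ comes only from the terms of $h$ in which every derivative falls on the word. It depends on $P$, $d$ and $R_0$, but not on $m$, $K$ or $\delta$.

Let $\Phi=-\int\chi\,\rho^{(m)}v^{(m)}dy$. One integration by parts gives $|\Phi|\le CX^2$. By (15) and (17), $d\Phi/dt=I_1+I_2+I_3$, where

$$I_1=\int\chi v^{(m)}\partial^m(bv'+Bv),\qquad I_2=(-1)^N\alpha_N\int\chi\rho^{(m)}\partial^m\big(y\rho^{(2N+1)}\big),$$

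$$I_3=-\int\chi\rho^{(m)}\partial^m(h+f).$$

For $I_1$, note that $\|b\|_m+\|B\|_{m-1}\le CX$. The Leibniz rule gives, in $L^2$,

$$\partial^m(bv'+Bv)=bv^{(m+1)}+(mb'+B)v^{(m)}+vB^{(m)}+O(X).$$

The term $vB^{(m)}=u\,[(yB)^{(m)}-mB^{(m-1)}]$ is also $O(X)$, because $yB=\rho'+(d-2)b$. Hence

$$I_1\ge\int\Big[\chi\big((m-\tfrac12)b'+B\big)-\tfrac12\chi'b\Big](v^{(m)})^2-CXS_v\ge\tfrac14R_0S_v^2-CXS_v.$$

For $I_2$, use

$$\partial^m\big(y\rho^{(2N+1)}\big)=\partial^N\big(y\rho^{(m+N+1)}+(m-N)\rho^{(m+N)}\big).$$

Move $\partial^N$ onto $\chi\rho^{(m)}$, and integrate the terms containing $\rho^{(m+N+1)}$ by parts once more. This gives

$$I_2\ge\alpha_N\int\Big[(m-N-\tfrac12)\chi-(N+\tfrac12)y\chi'\Big](\rho^{(m+N)})^2-CXS_\rho.$$

For $I_3$, move $N$ derivatives onto $\chi\rho^{(m)}$ and use (18):

$$|I_3|\le(S_\rho+CX)(C_0S_\rho+CX).$$

Fix $m_1\ge N+2$ with $\alpha_N(m_1-N-\frac12)\ge C_0+1$, and put $m_0=m_1+2N$. Then $K$ controls $X_{m_1}(\delta)$ and all the supremum norms used above. For every $m>m_1$, the three estimates give

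$$\frac{d\Phi}{dt}\ge c\,(S_\rho^2+S_v^2)-CX^2,\qquad c>0.$$

*Step 3: iteration.* Multiply by $\eta(t)$ and integrate by parts in time. Since $|\Phi|\le CX^2$,

$$\int_{|t|\le\delta/2}X_m(\delta/2)^2\,dt\le C\int_{|t|\le\delta}X_{m-1}(\delta)^2\,dt.$$

Start from $m_1$ and halve $\delta$ at each step. For every $m$, this bounds $X_m$ in $L^2_t$ on a box around the origin. The box and the bound depend only on $m$, $K$ and the original $\delta$.

By (15), $\rho$ and $\rho_t$ are then bounded in $L^2_tH^{m-1}_y$ on that box. Hence $\rho(0,\cdot)$ is bounded in $H^{m-1}$, and Sobolev embedding gives (14). ∎

## III. Discussions

For the single correction $\alpha\psi\,\partial_x^l|\psi|^2$ considered in [5], with $\alpha\neq0$, the critical density is as follows.

| Correction | $n_c$ |
|---|---|
| $l$ odd | $0$ |
| $l=2$, $\alpha>0$ | $1/(4\alpha)$ |
| $l$ even, $(-1)^{l/2}\alpha>0$ | $\infty$ |
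| $l\ge4$ even, $(-1)^{l/2}\alpha<0$ | $0$ |

Parity alone therefore does not decide whether there is a dynamics. The terms in the last row come from a free energy, yet they are ill posed at every density. Conversely, odd terms can be harmless. In one dimension, a leading even term of order $2N\ge4$ with the stable sign tolerates exactly the odd terms of order at most $N-1$, by (4).

For a repulsive potential, $V\ge0$ and $V\not\equiv0$, the top term of (12) is a definite form with sign $(-1)^N$. The truncations at $l=2,4,8,12,\dots$ are thus admissible, and accurate to order $\varepsilon^{l+2}$. Those at $l=6,10,14,\dots$ are ill posed however short the range is.

The models of order 4 and 8 in [6] have $n_c=\infty$. Theorem 1 gives them a unique local evolution from every nodeless state, whatever the size of its density modulation. Theorem 3 shows that this does not extend to all smooth states with zeros. A unique solution would inherit the symmetry of its datum, so smooth existence and uniqueness cannot both hold near such a vortex or node.

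Theorem 1(i) is local in time, and its proof allows a loss of derivatives between datum and solution. We have not sought the optimal Sobolev spaces. Ill-posedness above $n_c$ is proved at uniform states only, and the borderline $n=n_c$ is left open. Theorem 3 does not exclude solutions of limited regularity at the vortex core.

## References

[1] L. Pitaevskii and S. Stringari, *Bose-Einstein Condensation* (Oxford University Press, 2003).

[2] H. Fu, Y. Wang and B. Gao, Phys. Rev. A **67**, 053612 (2003).

[3] A. Collin, P. Massignan and C. J. Pethick, Phys. Rev. A **75**, 013615 (2007).

[4] H. Veksler, S. Fishman and W. Ketterle, Phys. Rev. A **90**, 023620 (2014).

[5] A. Pendse, arXiv:1512.00152.

[6] V. Heinonen, K. J. Burns and J. Dunkel, arXiv:1807.04149.

[7] M. Poppenberg, J. Differential Equations **172**, 83 (2001).

[8] S. Benzoni-Gavage, R. Danchin and S. Descombes, Indiana Univ. Math. J. **56**, 1499 (2007).

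[9] M. Berti, A. Maspero and F. Murgante, arXiv:2007.11275.

[10] R. Feola and F. Iandoli, J. Math. Pures Appl. **157**, 243 (2022); F. Iandoli, arXiv:2309.06117.

[11] A. de Laire and E. Le Quiniou, arXiv:2311.08918.

[12] T. Kato, Ann. Inst. H. Poincaré Phys. Théor. **46**, 113 (1987).

[13] C. M. Dafermos and W. J. Hrusa, Arch. Rational Mech. Anal. **87**, 267 (1985).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators II* (Springer, 1983).

[15] S. Agmon and L. Nirenberg, Comm. Pure Appl. Math. **20**, 207 (1967).

[16] I.-J. Jeong and S.-J. Oh, arXiv:2308.15408.

[17] R. B. Melrose, in *Spectral and Scattering Theory*, edited by M. Ikawa (Marcel Dekker, 1994), p. 85.

[18] M. E. Taylor, *Partial Differential Equations III* (Springer, 1996).
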